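\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\bv{\mathbf{v}}
\def\bF{\mathbf{F}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\dn{\mathop{\rm dn}\nolimits}
\def\sech{\mathop{\rm sech}\nolimits}
\def\Iso{\mathop{\rm Iso}\nolimits}
\def\av#1{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\long\def\paragraph#1{\par\smallskip\textbf{#1.}}
\allowdisplaybreaks

\begin{document}
\title{Universal bounds on kurtosis doubling in self-focusing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on the kurtosis generated by an arbitrary smooth periodic initial condition in the focusing nonlinear Schr\"odinger equation. Soliton gas theory predicts that a slowly varying wave doubles its kurtosis, provided that it relaxes to a bound state gas. With no assumption on the long-time state, we show that the initial kurtosis $\kappa_0$ and the time-averaged kurtosis $\kappa_\infty$ satisfy $2\kappa_0-1-2\delta\le\kappa_\infty\le2\kappa_0+2$, where $\delta$ is the normalized initial kinetic energy. Thus all slowly varying waves, with or without noise, double their kurtosis up to an additive constant, and no wave exceeds doubling by more than 2. We then show that the upper bound is optimal for every prescribed intensity profile, while the lower bound is attained by the constant background. Finally, we narrow the bounds for elliptic finite-band potentials. The proof includes a sharp Lieb-Thirring inequality for the Zakharov-Shabat problem that holds for solitons of arbitrary velocities.
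\end{abstract}
\maketitle

\textbf{Introduction.}
The focusing nonlinear Schr\"odinger (fNLS) equation governs wave envelopes in deep water, optical fibers and attractive Bose gases. It is integrable by means of the Zakharov-Shabat (ZS) scattering problem \cite{ZS}, and its disordered solutions are the basic example of \textit{integrable turbulence} \cite{Z09}. The standard indicator of rogue waves in such a field is the kurtosis, i.e., the normalized fourth moment of the amplitude, which equals 2 for Gaussian statistics. It is therefore natural to ask how much kurtosis a given initial condition (IC) can generate. Energy conservation ties the kurtosis to the spectral bandwidth \cite{Onorato}, but it bounds neither of them uniformly in the size of the system.

In simulations, the kurtosis grows from 1 to 2 for a noisy plane wave \cite{AZ} and from 2 to 4 for narrow-band Gaussian waves \cite{ARS}. Congy et al.\ \cite{Congy24} explained this doubling using the spectral theory of soliton gases (SGs) \cite{ElTovbis,TW22}. Biondini, El, Luo, Oregero and Tovbis \cite{BELOT} obtained the same law for the fission of noisy semiclassical elliptic potentials, and other real even single-lobe potentials, into a breather gas. Congy and El \cite{CE26} recently extended it to all moments for slowly varying ICs. These derivations assume that the solution relaxes to a uniform bound state SG, an assumption stated in \cite{CE26} as the soliton gas resolution conjecture. When the solitons move, the kurtosis formula of \cite{Congy24} also involves their effective velocities, and it has been evaluated for special gases such as circular condensates \cite{TW24}.

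In this Letter we prove a form of the doubling law that holds for \textit{every} smooth periodic solution. The IC may be complex and may have any number of lobes. No semiclassical limit, noise or relaxation hypothesis is needed. We also determine the largest amount by which doubling can be exceeded. The main text gives the results and the ideas behind them, and the Appendix gives the proofs.

\paragraph{NLS and time-averaged kurtosis}
We write the fNLS equation as
\be
i\epsilon q_t+\epsilon^2q_{xx}+2|q|^2q=0,
\label{e:nls}
\ee
where $\epsilon>0$ is arbitrary and the IC $q_0\not\equiv0$ is smooth ($C^\infty$) and $2L$-periodic. Angle brackets denote the mean over a period. The intensity $I=\av{|q|^2}$ and the energy $H=\av{\epsilon^2|q_x|^2-|q|^4}$ are conserved. Let
\be
\kappa(t)=\frac{\av{|q|^4}}{I^2},\qquad
\kappa_\infty=\lim_{T\to\infty}\frac1T\int_0^T\kappa(t)\,\d t,
\ee
and set $\kappa_0=\kappa(0)$ and $\delta=\epsilon^2\av{|q_0'|^2}/I^2$. Our main result is that \textit{for every such IC, every period and every $\epsilon$, the limit $\kappa_\infty$ exists and satisfies}
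\be
2\kappa_0-1-2\delta\;\le\;\kappa_\infty\;\le\;2\kappa_0+2.
\label{e:main}
\ee
For a fixed IC one has $\delta=O(\epsilon^2)$. For random ICs, Eq.~\eqref{e:main} applies to each realization.

Rescaling $x$ and $t$ by $\epsilon$ reduces Eq.~\eqref{e:nls} to the case $\epsilon=1$ with period $\ell=2L/\epsilon$. We use these variables for all spectral quantities. The Lax pair is then
\begin{subequations}
\label{e:lax}
\begin{align}
\bv_x&=(-iz\sigma_3+Q)\bv,\qquad
Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\label{e:zs}\\
\bv_t&=[\,i(|q|^2-2z^2)\sigma_3+2zQ+i\sigma_3Q_x\,]\bv,
\end{align}
\end{subequations}
with $\sigma_3=\mathrm{diag}(1,-1)$ and $z=\xi+i\eta$.

\paragraph{Lax spectrum and density of states}
Let $M(z)$ be the monodromy matrix of Eq.~\eqref{e:zs}, and let $\Delta=\frac12\tr M$. The Floquet multipliers $\mu$ solve $\mu+1/\mu=2\Delta(z)$, and the Lax spectrum $\Sigma$ is the set where $|\mu|=1$. Taking $|\mu|\ge1$, we define the Lyapunov exponent $u$ and, in $\eta>0$, the density of states (DOS) $\nu$ by
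\be
u=\frac1\ell\log|\mu|,\qquad \nu=\frac1{2\pi}\nabla^2u,
\ee
where $\nabla=(\partial_\xi,\partial_\eta)$. The DOS is a positive measure on $\Sigma$ and is independent of time. For $q_0\equiv1$ it is the Weyl distribution $\eta\,\d\eta/(\pi\sqrt{1-\eta^2})$ on $(0,i)$. We denote its moments by $\overline{\eta^k}=\int\eta^k\d\nu$. The first one is $\overline\eta=I/4$.

\paragraph{Kurtosis and quasi-energy}
For a bound state SG, the kurtosis equals $2\overline{\eta^3}/(3\overline\eta^2)$ \cite{Congy24}. The first step toward Eq.~\eqref{e:main} is that \textit{every smooth periodic solution, whatever the shape of its spectrum, satisfies}
\be
\kappa_\infty\le\frac{2\overline{\eta^3}}{3\overline\eta^2}+2.
\label{e:spectral}
\ee

To prove this we use the mean growth rate of the Floquet solutions in time, i.e., the imaginary part of the quasi-energy. It is a harmonic function on the spectral curve and, as in finite-gap theory \cite{TW22}, its expansion at infinity contains $\kappa_\infty$. A harmonic function minimizes the Dirichlet integral, so a trial function gives an upper bound for $\kappa_\infty$. We construct one explicitly from the DOS. (Dirichlet integrals were used in \cite{BT} to study the intensity of soliton condensates.)

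\paragraph{Soliton amplitudes}
The second step compares $\overline{\eta^3}$ with the IC. We show that \textit{for any bounded integrable complex potential on the line, the ZS eigenvalues $z_j=\xi_j+i\eta_j$ in the upper half plane, counted with multiplicity, satisfy}
\be
\sum_j\eta_j^3\le\frac3{16}\int_\R|q|^4\,\d x,
\label{e:LT}
\ee
\textit{and for any smooth periodic potential}
\be
\overline{\eta^3}\le\tfrac3{16}\av{|q|^4}.
\label{e:LTper}
\ee
The constant is sharp. The Weyl distribution gives equality in Eq.~\eqref{e:LTper}. For $q=N\sech x$ one has $\eta_j=j-\frac12$, $j=1,\dots,N$ \cite{SY}, and the two sides of Eq.~\eqref{e:LT} are $N^4/4-N^2/8$ and $N^4/4$. Equation~\eqref{e:spectral}, combined with Eq.~\eqref{e:LTper} at $t=0$, gives the upper bound in Eq.~\eqref{e:main}.

For real $q$, the theorem of Frank, Laptev, Lieb and Seiringer \cite{FLLS} on complex Schr\"odinger operators gives Eq.~\eqref{e:LT} with $\eta_j^3$ replaced by $(\eta_j^2-\xi_j^2)_+^{3/2}$. That estimate omits all solitons with $|\xi_j|\ge\eta_j$. We apply their idea of passing to the Hermitian part to a different operator, whose eigenvalues are linear in $z$. The soliton velocities then drop out.

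\paragraph{Virial identity and lower bound}
The mean momentum flux is $2H+\av{|q|^4}$, and for $\delta\to0$ doubling amounts to the vanishing of its time average. This is the virial theorem for bound state SGs discussed in \cite{Congy24}. For periodic solutions the flux need not vanish. However, by weighting it with the square of Hirota's tau function \cite{Hirota}, we show that its time average is at least $-I^2$. This is the lower bound in Eq.~\eqref{e:main}. It is an equality when $q_0$ is constant.

The same argument gives a time scale. \textit{For every $T>0$,}
\begin{multline}
\frac1{T^2}\int_0^{2T}(T-|t-T|)\,\kappa(t)\,\d t\\
\ge2\kappa_0-1-2\delta-\frac{L^2}{6IT^2}.
\label{e:finite}
\end{multline}
The lower bound thus sets in at times of order $L/\sqrt I$, uniformly in $\epsilon$.

\paragraph{Elliptic potentials}
For the IC $q_0=\dn(x;m)$ studied in \cite{BELOT}, with $0<m<1$, one has
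\begin{subequations}
\begin{align}
\kappa_0&=K_m[2(2-m)E_m-(1-m)K_m]/(3E_m^2),\\
\delta&=\epsilon^2K_m[(2-m)E_m-2(1-m)K_m]/(3E_m^2),
\end{align}
\end{subequations}
where $K_m$ and $E_m$ are the complete elliptic integrals. In particular, $2\delta\le\epsilon^2\kappa_0$. When $1/\epsilon$ is an integer, the spectrum lies in $\R\cup i\R$ \cite{BLOT}. A simpler trial function is then available, and it shows that \textit{whenever $\Sigma\subset\R\cup i\R$,}
\be
2\kappa_0-2\delta-1\le\kappa_\infty\le2\kappa_0-2\delta.
\label{e:bound}
\ee
Hence, without noise, $\kappa_\infty$ lies below the prediction $2\kappa_0$ of \cite{BELOT} by at most $1+\epsilon^2\kappa_0$. Noise may move the spectrum off the axes, but Eq.~\eqref{e:main} still applies, and $\kappa_0$ and $\delta$ change little if the noise and $\epsilon$ times its derivative are small. Since $\kappa_0\to\infty$ as $m\to1$, the ratio $\kappa_\infty/\kappa_0$ tends to 2 as $m\to1$ and $\epsilon\to0$, in any order.

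\paragraph{Phase-modulated potentials}
The upper bound in Eq.~\eqref{e:main} depends only on $|q_0|$, and it is the best bound of this kind that is valid for all $\epsilon$. Specifically, \textit{for every smooth $2L$-periodic profile $a\not\equiv0$, the ICs $q_0=a\,\e^{iS}$ satisfy}
\be
\lim_{\epsilon\to0}\ \sup_S\ \kappa_\infty=2\kappa_0+2,
\label{e:sharp}
\ee
\textit{where $S$ ranges over smooth real $2L$-periodic phases.} For example, pure phase modulation of a constant background can bring $\kappa_\infty$ arbitrarily close to 4, but never above it.

The mechanism is as follows. Divide the period into $n$ segments of equal mass, and give them widely separated carrier wavenumbers. For large $n$, each segment doubles its own contribution to the fourth moment. The segments also travel at different speeds and overlap, which adds $2(1-1/n)$ to the kurtosis.

\paragraph{Concluding remarks}
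We have shown that kurtosis doubling holds up to an additive constant for all slowly varying periodic ICs, and that $2\kappa_0+2$ is the optimal ceiling for arbitrary ones. The results concern time averages. They do not establish the convergence of $\kappa(t)$, spatial homogenization, or the exact value $2\kappa_0$ predicted for noisy real ICs. We also do not know whether the lower bound is optimal for nonconstant profiles. It would be interesting to find analogous bounds for the higher moments computed in \cite{CE26}.

\section*{Appendix}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

Here we prove the statements of the main text. We take $\epsilon=1$ and period $\ell$ except in the last section, and we write $A(q_0)=I^2\kappa_\infty$.

\paragraph{Isospectral sets and large-$z$ asymptotics}
Let $\Iso(q_0)$ be the set of $\ell$-periodic $L^2$ potentials with the same discriminant $\Delta$ as $q_0$. An $L^2$ potential of the focusing ZS problem is smooth if and only if the distances between its paired periodic and antiperiodic eigenvalues decay faster than any power \cite{KST,DM}. So all elements of $\Iso(q_0)$ are smooth. They share the polynomial conserved quantities, which bound all Sobolev norms. Hence $\Iso(q_0)$ is compact in $C^\infty$ (cf.\ \cite{KLT}). It is invariant under the fNLS flow.

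The Hermitian parts of the matrices in Eqs.~\eqref{e:lax} give
\begin{subequations}
\label{e:growth}
\begin{align}
\partial_x\log|\bv|&=\eta\,(|v_1|^2-|v_2|^2)/|\bv|^2,\label{e:growthx}\\
\partial_t\log|\bv|&=4\xi\,\partial_x\log|\bv|-4\eta\Im(qv_1^*v_2)/|\bv|^2.
\end{align}
\end{subequations}
In particular, $0\le u\le|\eta|$.

The ratio $r=v_2/v_1$ solves $r_x-2izr=-q^*-qr^2$. Let $\Omega$ be the set of large $z$ at distance at least $\pi/(4\ell)$ from $\pi\Z/\ell$. On a uniform neighborhood of $\Omega$, the operator $\partial_x-2iz$ has a uniformly bounded inverse on periodic $H^1$ functions. Truncate the formal series for $r$ and apply the contraction principle to the remainder. This gives a periodic solution, analytic in $z$, with the complete asymptotic expansion
\be
r=\frac{q^*}{2iz}+\frac{q_x^*}{(2iz)^2}+\frac{q_{xx}^*+|q|^2q^*}{(2iz)^3}+\cdots.
\label{e:r}
\ee
The expansion is uniform in $x$ and over $\Iso(q_0)$, and by Cauchy's estimate it can be differentiated in $z$. The corresponding multiplier is $\e^{-i\ell p}$, where
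\be
p=z+i\av{qr}=z+\frac I{2z}+\frac{p_2}{z^2}+\frac H{8z^3}+\cdots.
\label{e:p}
\ee
By Eq.~\eqref{e:growthx}, the coefficients are real, and $\Im p=u>0$ in $\Omega$ for $\eta>0$. We set $\tilde u=\Re p$.

Let $p^{(N)}$ be a truncation of Eq.~\eqref{e:p}. By the maximum principle, $\Delta=\cos\ell p^{(N)}+O(z^{-N})$ also holds in the discs omitted from $\Omega$. On $\Sigma$ we have $\Delta\in[-1,1]$, which forces $(\Im p^{(N)})^2=O(|z|^{-N})$. Since $\Im p^{(N)}\sim\eta$, it follows that $\eta$ decays on $\Sigma$ faster than any power of $|z|$.

Below, $D$ is the upper half disc of radius $R=(n+\frac12)\pi/\ell$, with $n$ a large integer, and $C\subset\Omega$ is its arc. On $C$, the subscripts $n$ and $s$ denote the outward normal and counterclockwise tangential derivatives.

\paragraph{Potential of the DOS}
The function $u$ is continuous and subharmonic in the plane, and $u\le|\eta|$. By Jensen's formula, $\nu(D)=O(R)$. Hence $\int\eta|z|^k\d\nu<\infty$ for all $k\ge0$.

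The function $\eta-u$ is superharmonic in $\eta>0$ and lies between $0$ and $\eta$. Its greatest harmonic minorant is therefore a multiple of $\eta$, and is zero by Eq.~\eqref{e:p}. The Riesz decomposition gives
\be
\eta-u(z)=\int G\,\d\nu(\zeta),\qquad G=\log\Big|\frac{z-\zeta^*}{z-\zeta}\Big|.
\label{e:riesz}
\ee
Comparing with Eq.~\eqref{e:p} at $z=iR$ yields $\overline\eta=I/4$.

\paragraph{Averaged quasi-energy}
Let $\mathcal R$ be the Riemann surface of $\mu+1/\mu=2\Delta(z)$. We call a function on $\mathcal R$ odd if it changes sign under $\mu\to1/\mu$. We regard it as a function of $z\notin\Sigma$ by taking $|\mu|>1$. For instance, $u=\ell^{-1}\log|\mu|$ is odd and harmonic.

For $\mu\ne\pm1$ and $q\in\Iso(q_0)$, let $\bv$ be the Floquet solution with multiplier $\mu$, and define
\be
W=\xi u-\eta\av{\Im(qv_1^*v_2)/|\bv|^2}.
\label{e:W}
\ee
We call a probability measure on $\Iso(q_0)$, with expectation $\E$, \textit{admissible} if $w=\E W$ is odd and harmonic for $\mu\ne\pm1$. Since $|W|\le|\eta|(|\xi|+\sqrt I)$, the function $w$ then extends harmonically to $\mathcal R$ and vanishes for $\eta=0$.

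\textit{Every measure invariant under the flow is admissible.} Indeed, choose $\bv$ locally analytic in $z$ and evolve it by Eqs.~\eqref{e:lax}. It remains a Floquet solution, and $4W=\partial_t\av{\log|\bv|}$ by Eqs.~\eqref{e:growth}. Let $\hat\bv$ and $\hat W$ correspond to $1/\mu$. Since $\det(\bv,\hat\bv)$ is independent of $x$ and $t$,
\begin{align*}
4\nabla^2W&=\partial_t\big\langle2|\det(\bv,\bv_z)|^2/|\bv|^4\big\rangle,\\
4(W+\hat W)&=\partial_t\big\langle\log\big(|\bv||\hat\bv|/|\det(\bv,\hat\bv)|\big)\big\rangle.
\end{align*}
The two means on the right do not depend on the normalization of $\bv$ and $\hat\bv$. They are continuous functions on the compact set $\Iso(q_0)$, so their time derivatives have zero expectation, as required.

Next we expand $w$. In $\Omega$, Eqs.~\eqref{e:p} and \eqref{e:W} give
\[
W-u\tilde u=-\tfrac12\Im[(p-z)^2]+\eta\Big\langle\frac{|r|^2\Im(qr)}{1+|r|^2}\Big\rangle.
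\]
Inserting Eq.~\eqref{e:r}, we obtain the differentiable expansion
\be
w=u\tilde u+d,\qquad d=-B\,\frac{\xi\eta}{|z|^4}+O(|z|^{-3}),
\label{e:w}
\ee
where $8B=\E\av{|q|^4}-2I^2$.

Green's formula on the part of $\mathcal R$ above $D$ reads
\be
\int_D\nabla w\cdot\nabla g=\int_Cg\,w_n.
\label{e:green}
\ee
It holds for every odd $g$ of class $H^1$ that vanishes for $\eta=0$, and also with $u$ in place of $w$. Let $h$ be the difference of the functions $w$ of two admissible measures. Then $\int_D|\nabla h|^2=\int_Chh_n=O(R^{-4})$, so $h=0$, and the two measures have the same $B$.

Every weak limit point of the time averages along an orbit is an invariant measure. Therefore $\kappa_\infty$ exists, and
\be
A(q_0)=\E\av{|q|^4}=2I^2+8B
\label{e:A}
\ee
\textit{for every admissible measure.}

\paragraph{Trial function}
Write $\zeta=\xi'+i\eta'$, and let
\begin{gather*}
X=\xi-\xi',\qquad Y=X^2+\eta^2+\eta'^2,\\
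Z=|z-\zeta|^2|z-\zeta^*|^2=Y^2-4\eta^2\eta'^2.
\end{gather*}
Then $G=\mathrm{artanh}(2\eta\eta'/Y)$, and
\begin{subequations}
\label{e:G}
\begin{gather}
G_\xi=-4X\eta\eta'/Z,\qquad G_\eta=2\eta'(Y-2\eta^2)/Z,\\
Z=(Y-2\eta^2)^2+4\eta^2X^2,\\
2\eta\eta'/Y\le G\le2\eta\eta'/\sqrt Z.
\end{gather}
\end{subequations}
Our trial function for $w$ is $u\phi$, where
\be
\phi=\xi+\int\frac{XG}\eta\,\d\nu(\zeta).
\ee
To estimate it we introduce
\be
\chi=\int\big(\tfrac12YG-\eta\eta'\big)\,\d\nu(\zeta),\qquad \bF=\frac{\nabla\chi}{\eta^2}.
\ee
Differentiating the kernels with Eqs.~\eqref{e:G} and using Eq.~\eqref{e:riesz}, one finds
\be
\nabla u+\bF=(-\phi_\eta,\phi_\xi).
\label{e:CR}
\ee
In particular, $\nabla\cdot\bF=-2\pi\nu$.

Equations~\eqref{e:G} also give $(Y-2\eta^2)G\le2\eta\eta'$. Thus the kernel of $\chi$ lies between $0$ and $\eta^2G$, and $0\le\chi\le\eta^2(\eta-u)$. In terms of $\alpha=\chi/\eta^3$, this means
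\be
0\le\alpha\le1,\qquad u\le\eta(1-\alpha).
\label{e:alpha}
\ee

We also need regularity and decay. The kernels of $\phi-\xi$ and $\bF$ are bounded, respectively, by
\[
\frac{2\eta'}{|z-\zeta^*|}\qquad\text{and}\qquad
\frac{\mathrm{const}\;\eta'^3}{|z-\zeta|\,|z-\zeta^*|^3}.
\]
The first bound follows from Eqs.~\eqref{e:G}, and so does the second for $|z-\zeta|\le\eta'/2$. Elsewhere one uses the series $\frac12YG-\eta\eta'=\frac43\eta^3\eta'^3/Y^2+\cdots$. Since $u$ is continuous, $\nu$ locally has a continuous logarithmic potential and finite energy. Hence $\chi$ is continuous, $\phi$ is bounded on $D$, and $\bF,\nabla\phi\in L^2(D)$.

For $z\in C$, the points with $|\zeta|>R/2$ contribute $O(R^{-N})$ for every $N$. Expanding the kernels for $|\zeta|\le R/2$ gives $\phi=\xi+2\overline\eta\,\xi/R^2+O(R^{-2})$. Since $\overline\eta=I/4$, we have on $C$
\be
\psi:=\phi-\tilde u=O(R^{-2}),\qquad \alpha,\ |\bF|=O(R^{-4}).
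\label{e:decay}
\ee

\paragraph{Weighted energy estimate}
We claim that
\be
\int_{\eta>0}u^2|\bF|^2\le\frac{2\pi}3\,\overline{\eta^3}.
\label{e:energy}
\ee
Let $k(\alpha)=[1-(1-\alpha)^3]/3$, $j=k-\alpha k'$ and $J=\int_0^\alpha j$. On $[0,1]$ we have $j'=2\alpha(1-\alpha)\ge0$ and $j(0)=0$, so $0\le J\le\alpha j$. For $g=\eta^3k(\alpha)$, direct differentiation gives
\begin{align*}
\bF\cdot\nabla g&=\eta^2(1-\alpha)^2|\bF|^2+3j\chi_\eta,\\
j\chi_\eta&=\partial_\eta(\eta^3J)+3\eta^2(\alpha j-J).
\end{align*}
The second identity shows that $\int_Dj\chi_\eta\ge0$. By Eq.~\eqref{e:alpha}, the first one then gives
\[
\int_Du^2|\bF|^2\le\int_D\bF\cdot\nabla g=2\pi\int_Dg\,\d\nu+\int_Cg\,\bF\cdot\mathbf n.
\]
Here $g\le\eta^3/3$. Also $g\le\eta^3\alpha$, so the last term tends to zero by Eq.~\eqref{e:decay}. This proves Eq.~\eqref{e:energy}.

\paragraph{Dirichlet's principle}
By Eq.~\eqref{e:CR},
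\begin{multline*}
|\nabla(u\phi)|^2=u^2|\bF|^2+\nabla u\cdot\nabla(u\phi^2)\\
+[2(\nabla u+\bF)-\nabla u]\cdot\nabla(u^3/3).
\end{multline*}
We integrate using Eq.~\eqref{e:green} and the fact that $\nabla u+\bF$ is divergence free. This gives
\be
0\le\int_D|\nabla(u\phi-w)|^2=\int_Du^2|\bF|^2+\int_C\Lambda,
\label{e:dirichlet}
\ee
where
\[
\Lambda=u\phi^2u_n+\tfrac13u^3(u_n+2\bF\cdot\mathbf n)-(2u\phi-w)w_n.
\]
On $C$, the Cauchy-Riemann equations and Eq.~\eqref{e:CR} give $\tilde u_n=u_s$, $u_n=-\tilde u_s$ and $\bF\cdot\mathbf n=-\psi_s$. Substituting $\phi=\tilde u+\psi$ and $w=u\tilde u+d$, we obtain
\begin{multline*}
\Lambda=-\tfrac13[u^3(\tilde u+2\psi)]_s+[d\,(u\tilde u)_n-u\tilde u\,d_n]\\
+u\psi^2u_n-(2u\psi-d)d_n.
\end{multline*}
The first term integrates to zero, because $u=0$ at both ends of $C$. The last two terms are $O(R^{-3})$. By Eq.~\eqref{e:w}, the second term is $-4B\xi^2\eta^2/R^5+O(R^{-2})$, and its integral tends to $-\pi B/2$.

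Equations~\eqref{e:energy} and \eqref{e:dirichlet} now give $B\le\frac43\overline{\eta^3}$. By Eq.~\eqref{e:A}, $A\le2I^2+\frac{32}3\overline{\eta^3}$, which is Eq.~\eqref{e:spectral}.

\paragraph{Bound state spectra}
If $\Sigma\subset\R\cup i\R$, then $\xi\eta$ vanishes on $\Sigma$ and extends to an odd $H^1$ function on $\mathcal R$. By Eqs.~\eqref{e:p} and \eqref{e:w},
\[
h:=w-\xi\eta=p_2\Im\frac1z-\frac{A+2H}8\,\frac{\xi\eta}{|z|^4}+O(|z|^{-3}).
\]
Since $\xi\eta$ is harmonic in $D$, Eq.~\eqref{e:green} gives
\[
0\le\int_D|\nabla h|^2=\int_C[h\,(\xi\eta)_n-\xi\eta\,h_n+hh_n].
\]
The functions $\Im(1/z)$ and $\xi\eta$ are orthogonal on $C$, so the right side tends to $-\pi(A+2H)/16$. Hence $A\le-2H=I^2(2\kappa_0-2\delta)$. This is the upper bound in Eq.~\eqref{e:bound}.

\paragraph{Lieb-Thirring inequality for the ZS problem}
By truncation and Hurwitz's theorem, it suffices to prove Eq.~\eqref{e:LT} for $q$ with compact support. Fix $\beta>0$ and consider, in $L^2(\R)$ with domain $H^1(\R)$, the operator
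\be
\mathcal T=-\partial_x+q^*(\beta-\partial_x)^{-1}q.
\ee
This is an exponentially weighted form of the scalar Lax operator of the constrained KP hierarchy \cite{Cheng}. Its Hermitian part is $\beta\mathcal K$, where $\mathcal K=q^*(\beta^2-\partial_x^2)^{-1}q$ is compact.

Let $\lambda=-iz$, and let $\bv$ be the solution of Eq.~\eqref{e:zs} equal to $(\e^{\lambda x},0)^T$ to the left of the support of $q$. Then $\mathbf y=\e^{(\beta-\lambda)x}\bv$ solves
\[
y_1'=\beta y_1+qy_2,\qquad y_2'=(\beta-2\lambda)y_2-q^*y_1.
\]
To the left of the support, $\mathbf y=(\e^{\beta x},0)^T$. To the right, $\mathbf y=(s_1\e^{\beta x},s_2\e^{(\beta-2\lambda)x})^T$, and the eigenvalues are the zeros of $s_1(\lambda)$.

Let $\lambda_j$ be a zero of order $m_j$ with $\Re\lambda_j=\eta_j>\beta$. There $\partial_\lambda^k\mathbf y\in H^1(\R)$ for $k<m_j$. Eliminating the first component gives
\[
(\mathcal T-2\lambda_j+\beta)\,\partial_\lambda^ky_2=2k\,\partial_\lambda^{k-1}y_2,
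\]
with $y_2\not\equiv0$. So $\mathcal T$ has a Jordan chain of length $m_j$ at $2\lambda_j-\beta$.

On the span of any finite collection of these chains, choose an orthonormal basis $e_j$ in which $\mathcal T$ is triangular. The real parts of the diagonal entries are $2\eta_j-\beta=\beta(e_j,\mathcal Ke_j)$. Hence
\be
2\sum_j(\eta_j-\beta)_+\le\beta\tr(\mathcal K-1)_+=\beta\int_1^\infty\!\mathcal N(\beta,s)\,\d s,
\label{e:fan}
\ee
where $\mathcal N(\beta,s)$ is the number of eigenvalues of $\mathcal K$ above $s$. By the Birman-Schwinger principle, it is also the number of eigenvalues of $-\partial_x^2-|q|^2/s$ below $-\beta^2$.

The negative eigenvalues $-\beta_j^2$ of $-\partial_x^2-V$, with $V\ge0$, satisfy the Lieb-Thirring inequality $\sum\beta_j^3\le\frac3{16}\int V^2\d x$ \cite{LT}. Multiplying Eq.~\eqref{e:fan} by $3\beta$ and integrating over $\beta$, we therefore get
\begin{align*}
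\sum_j\eta_j^3&\le\int_1^\infty\!\!\int_0^\infty3\beta^2\mathcal N(\beta,s)\,\d\beta\,\d s\\
&\le\frac3{16}\int_1^\infty\frac{\d s}{s^2}\int_\R|q|^4\,\d x,
\end{align*}
which is Eq.~\eqref{e:LT}.

Now let $q$ be periodic, and restrict it to $N$ periods. The eigenvalues of the restriction are the zeros of
\[
(M^N)_{11}=c\mu^N+(1-c)\mu^{-N},\quad c=\frac{M_{11}-\mu^{-1}}{\mu-\mu^{-1}}.
\]
The coefficient $c$ can vanish only where $M_{12}M_{21}=0$. This set is discrete. Otherwise $M_{11}=1/M_{22}$ would be a zero-free function of exponential type, so $p$ would be linear, contrary to Eq.~\eqref{e:p}.

The subharmonic functions $(N\ell)^{-1}\log|(M^N)_{11}|\le\eta$ thus converge to $u$ almost everywhere in $\eta>0$, and hence in $L^1_{\rm loc}$. Taking Laplacians, the counting measures of the eigenvalues, divided by $N\ell$, converge vaguely to $\nu$. Equation~\eqref{e:LTper} follows from Eq.~\eqref{e:LT} and Fatou's lemma.

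\paragraph{Weighted virial identity}
Let $\rho=|q|^2$. The conservation laws for mass and momentum give
\be
\rho_{tt}=2\Pi_{xx},\qquad \Pi=2|q_x|^2-\rho^2-\tfrac12\rho_{xx},
\ee
and $\av\Pi=2H+\av{|q|^4}$. Let $\Phi$ be the periodic solution of $\Phi_{xx}=\rho-I$ with zero mean, so that $\e^\Phi$ is the periodic part of the tau function. Then $\Phi_{tt}=2(\Pi-\av\Pi)$. Define
\[
\mathcal F(t)=\tfrac12\log\av{\e^{2\Phi}},\qquad \omega=\e^{2\Phi}/\av{\e^{2\Phi}}.
\]
Since $\av\omega=1$, the Cauchy-Schwarz inequality gives
\begin{align}
\mathcal F''&=\av{\omega\Phi_{tt}}+2\av{\omega\Phi_t^2}-2\av{\omega\Phi_t}^2\nonumber\\
&\ge2\av{\omega\Pi}-2\av\Pi.
\end{align}
Using $\omega_x=2\Phi_x\omega$ and $\Phi_{xx}=\rho-I$, one verifies the identity
\begin{multline}
\omega(\Pi+I^2)=2\omega|q_x+\Phi_xq|^2+2I\omega\Phi_x^2\\
-\partial_x\big\{\omega\big[\tfrac12\rho_x+(\rho+I)\Phi_x\big]\big\}.
\end{multline}
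Thus $\av{\omega\Pi}\ge-I^2$, and consequently
\be
\av{|q|^4}\ge-2H-I^2-\tfrac12\mathcal F''.
\label{e:virial}
\ee

The periodic Green function of $\partial_x^2$ with zero mean has maximum $\ell/24$. Since $\rho\ge0$, we have $\Phi\le I\ell^2/24$. With Jensen's inequality, this gives $0\le\mathcal F\le I\ell^2/24$. The average of $\mathcal F''$ with the weight in Eq.~\eqref{e:finite} is
\[
\frac{\mathcal F(0)-2\mathcal F(T)+\mathcal F(2T)}{T^2}\le\frac{I\ell^2}{12T^2}.
\]
The ratio of the period to $T$ is unchanged by the rescaling, so Eq.~\eqref{e:virial} yields Eq.~\eqref{e:finite}. As $T\to\infty$, the left side of Eq.~\eqref{e:finite} tends to $\kappa_\infty$. This proves the lower bounds in Eqs.~\eqref{e:main} and \eqref{e:bound}.

\paragraph{Decoupling of separated carriers}
Let $f(x,\theta)=\sum_{j\in\Z}f_j(x)\e^{ij\theta}$ be smooth and $\ell$-periodic in $x$. Set $I_j=\av{|f_j|^2}$, $A(0)=0$, and $q^K(x)=f(x,Kx)$ for $K\in2\pi\Z/\ell$. We claim that
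\be
\liminf_{K\to\infty}A(q^K)\ge\sum_jA(f_j)+2\sum_{i\ne j}I_iI_j.
\label{e:decouple}
\ee

(i) \textit{Weak limits.} Take a sequence of values of $K$ that realizes the lower limit. For each $K$, let $q$ be distributed according to an invariant measure on $\Iso(q^K)$. The functions $\e^{-ijKx}q$ lie in a fixed ball of $L^2$, which is compact and metrizable in the weak topology. After passing to a subsequence and using Skorokhod's representation, we may assume that almost surely $\e^{-ijKx}q\rightharpoonup g_j$ for all $j$.

By the Arzel\`a-Ascoli theorem, weak convergence of potentials implies convergence of the fundamental matrices of Eq.~\eqref{e:zs}, locally uniformly in $x$ and $z$. Multiplying a potential by $\e^{-ikx}$, with $k\in2\pi\Z/\ell$, shifts $z$ by $k/2$, changes $\mu$ at most by a sign, and adds $ku/2$ to $W$. Therefore $\e^{-ijKx}q$ has an admissible law on $\Iso(\e^{-ijKx}q^K)$. Since $\e^{-ijKx}q^K\rightharpoonup f_j$, we get $g_j\in\Iso(f_j)$.

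In Eq.~\eqref{e:W}, the weakly convergent potential is multiplied by a uniformly convergent factor. So $W$ converges boundedly wherever the limiting multiplier differs from $\pm1$, and the law of $g_j$ is admissible. By Eq.~\eqref{e:A}, $\E\av{|g_j|^4}=A(f_j)$.

Moreover, $g_j$ has the same intensity and energy as $f_j$. The Gagliardo-Nirenberg inequality then gives $\|g_j\|_{H^1}\le c_f\|f_j\|_{H^1}$, with $c_f$ depending only on $f$ and $\ell$. In particular, the Fourier coefficients satisfy $\sum_{j,b}|\hat g_j(b)|\le c_0$ for a deterministic constant $c_0$.

(ii) \textit{Truncation.} Let $y=\sum_{|j|\le N}g_j\e^{ijKx}$, so that $|y|\le c_0$. Since $\av{|q|^2}=\av{|q^K|^2}\to\sum_jI_j$, weak convergence gives $\av{|q-y|^2}\to\sum_{|j|>N}I_j$. By convexity, $|q|^4\ge|y|^4-4c_0^3|q-y|$. Hence
\be
\lim_KA(q^K)\ge\lim_K\E\av{|y|^4}-4c_0^3\Big(\sum_{|j|>N}I_j\Big)^{1/2}.
\label{e:trunc}
\ee

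(iii) \textit{Resonances.} The limit of $\E\av{|y|^4}$ is the absolutely convergent sum of the terms
\be
\E[\hat g_{j_1}(b_1)\,\hat g_{j_2}(b_2)^*\,\hat g_{j_3}(b_3)\,\hat g_{j_4}(b_4)^*]
\label{e:quartet}
\ee
with $|j_i|\le N$, $j_1+j_3=j_2+j_4$ and $b_1+b_3=b_2+b_4$. Each term is the limit of $\E P$, where $P=\hat q(k_1)\hat q(k_2)^*\hat q(k_3)\hat q(k_4)^*$ and $k_i=j_iK+b_i$. The fNLS equation gives
\[
P_t=2i(k_1-k_2)(k_3-k_2)P+O(\av{|q|^3}).
\]
By invariance, $\E P_t=0$. Also $\E\av{|q|^3}\le A(q^K)^{3/4}$, which is bounded uniformly in $K$ by the upper bound in Eq.~\eqref{e:main}. So the term \eqref{e:quartet} vanishes unless $(k_1-k_2)(k_3-k_2)$ stays bounded.

This leaves the terms in which all the $j_i$ are equal, and those with $(j_2,b_2)=(j_1,b_1)$ or $(j_2,b_2)=(j_3,b_3)$. The former sum to $\sum_jA(f_j)$ and the remaining ones to $2\sum_{i\ne j}I_iI_j$, with all indices bounded by $N$. Letting $N\to\infty$ in Eq.~\eqref{e:trunc} proves Eq.~\eqref{e:decouple}.

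\paragraph{Saturation of the upper bound}
We return to the variables of Eq.~\eqref{e:nls}. Take $f=a(x)\e^{i\Theta(x,\theta)}$, where $\Theta$ is smooth, real, periodic in both variables and independent of $\epsilon$. Then $q^K=a\,\e^{iS}$ with $S=\Theta(x,Kx)$, and $\sum_jI_j=I$. At fixed $\epsilon$, Eq.~\eqref{e:decouple} and the lower bound in Eq.~\eqref{e:main}, applied to each $f_j$, give
\[
\sup_SA\ge2I^2+\sum_j\big(2\av{|f_j|^4}-2\epsilon^2\av{|f_j'|^2}-3I_j^2\big).
\]
Therefore
\be
\liminf_{\epsilon\to0}\,\sup_SA\ge2I^2+\sum_j\big(2\av{|f_j|^4}-3I_j^2\big).
\label{e:last}
\ee

Divide the period into $n$ intervals carrying equal parts of $\int|a|^2\d x$. Let $\Theta_0=j\theta$ for $x$ in the $j$-th interval and $0\le\theta<2\pi$. For this discontinuous phase, $f_j$ is the restriction of $a$ to the $j$-th interval, so $\sum_j\av{|f_j|^4}=\av{|a|^4}$ and $\sum_jI_j^2=I^2/n$. By Parseval's identity, both sums depend continuously on $\e^{i\Theta}$ in the $L^2$ norm. We may therefore let $\Theta\to\Theta_0$ almost everywhere in Eq.~\eqref{e:last}, which gives
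\[
\liminf_{\epsilon\to0}\,\sup_S\kappa_\infty\ge2\kappa_0+2-3/n.
\]
Since $n$ is arbitrary, this and Eq.~\eqref{e:main} prove Eq.~\eqref{e:sharp}.

\end{document}
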